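\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Robin Laplacians on Lipschitz sets]{A direct proof of two-term asymptotics\\ for Robin Laplacians on Lipschitz sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Frank and Larson on two-term asymptotics for Riesz means of any positive order of the Robin Laplacian on a Lipschitz set. The Neumann case is not assumed, and neither heat kernels nor Lieb--Thirring inequalities are used. The proof also covers boundary coefficients in the borderline space $L^{d-1}$, $d\geq 3$, and yields the asymptotics of the difference between Neumann and Robin Riesz means under the same hypothesis.
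\end{abstract}

\maketitle

\section{Introduction and main results}

In \cite{FL_Robin} Frank and Larson found the first two terms in the asymptotics of Riesz means of Robin eigenvalues on a Lipschitz set, building on their earlier work \cite{FL_Riesz} on the Dirichlet and Neumann problems. The purpose of this note is to derive their theorem directly from textbook facts.

Throughout, $\Omega\subset\R^d$, $d\geq2$, is a bounded open set with Lipschitz boundary, and $\sigma$ is a real function with
\begin{equation}\label{eq:ass}
\sigma\in L^p(\partial\Omega)\qquad\text{for some } p\in(1,\infty) \text{ with } p\geq d-1\,.
\end{equation}
The Robin Laplacian $-\Delta_\Omega^{(\sigma)}$ is the self-adjoint operator in $L^2(\Omega)$ with quadratic form
$$
q[v]=\int_\Omega|\nabla v|^2\,dx+\int_{\partial\Omega}\sigma|v|^2\,d\Haus^{d-1}\,,\qquad v\in H^1(\Omega)\,.
$$
It is bounded below and has discrete spectrum. We write $s_\pm=\max\{\pm s,0\}$ and
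$$
L_{\gamma,d}^{\rm sc}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+\frac d2+1)}=\int_{\R^d}(1-|\xi|^2)_+^\gamma\,\frac{d\xi}{(2\pi)^d}\,.
$$

\begin{theorem}\label{main}
Assume \eqref{eq:ass} and let $\gamma>0$. Then, as $\lambda\to\infty$,
$$
\Tr(-\Delta_\Omega^{(\sigma)}-\lambda)_-^\gamma=L_{\gamma,d}^{\rm sc}|\Omega|\lambda^{\gamma+\frac d2}+\frac14L_{\gamma,d-1}^{\rm sc}\Haus^{d-1}(\partial\Omega)\lambda^{\gamma+\frac{d-1}2}+o(\lambda^{\gamma+\frac{d-1}2})\,.
$$
\end{theorem}

For $p>d-1$ this is \cite[Theorem 1]{FL_Robin}. The case $p=d-1$, $d\geq3$, is left open there and costs nothing extra here. Earlier results required more regularity: see \cite{FG} for $\gamma\geq1$, $C^1$ boundary and continuous $\sigma$, and \cite{Ivrii} for $\gamma=0$ and smooth data under a condition on the billiard flow.

The proof in \cite{FL_Robin} is a reduction to the case $\sigma=0$. It uses Rotfel'd's trace inequality and a Lieb--Thirring inequality deduced from Rozenblum's bound for singular measures \cite{Roz}. The case $\sigma=0$ is a main result of \cite{FL_Riesz}. It rests in turn on the Dirichlet asymptotics for $\gamma=1$ \cite{FL_Crelle}, Brown's heat trace asymptotics \cite{Brown}, heat kernel bounds, Tauberian theorems, a convexity theorem of Riesz, and a pointwise Weyl law in the bulk. Of all this we retain only a weak form of the last item, which we prove in about a page.

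We work with the Robin operator from the start and study the density of the Riesz mean on the scale of the wavelength $\lambda^{-1/2}$. At almost every boundary point, magnification turns $\Omega$ into a half-space and makes $\sigma$ disappear. The theorem then follows by dominated convergence. Two observations make kernel estimates near the boundary unnecessary. First, by the mean value formula the density at a point is \emph{exactly} a matrix element of a function of the operator, so strong resolvent convergence suffices to identify its limit. Second, no eigenfunction can concentrate in a layer much thinner than the wavelength, so the bulk estimate also controls that layer.

Several ingredients have a history. The use of the mean value formula for spectral functions is the method of Il'in \cite{Ilin}. Proposition~\ref{bulk} is a variant of \cite[Theorem 2.1]{FL_Riesz}, and the insight that its remainder is integrable for every $\gamma>0$ comes from that paper. We prove it by the smoothing argument of Levitan and H\"ormander; see \cite{Hor,Saf}. The weighted identity in the proof of Proposition~\ref{layer} is the one behind Agmon estimates \cite{Agmon}. Comparison with tangent half-spaces is Brown's strategy for the heat kernel \cite{Brown}, developed further in \cite{FL_Heat,Kersten}. There it is done quantitatively on sawtooth regions, which we do not need. Blow-up arguments were used for the leading Weyl term on nonsmooth spaces in \cite{AHT}, and the use of uniformly bounded extension operators to pass to the limit in Neumann problems goes back to Chenais \cite{Chenais}.

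The same three propositions give the second main result of \cite{FL_Robin} with little additional work.

\begin{theorem}\label{diff}
Assume \eqref{eq:ass} and let $\gamma\geq1$. Then, as $\lambda\to\infty$,
$$
\Tr(-\Delta_\Omega^{(0)}-\lambda)_-^\gamma-\Tr(-\Delta_\Omega^{(\sigma)}-\lambda)_-^\gamma=\biggl(\frac{L_{\gamma,d-2}^{\rm sc}}{2\pi}\int_{\partial\Omega}\sigma\,d\Haus^{d-1}+o(1)\biggr)\lambda^{\gamma+\frac{d-2}2}\,.
$$
\end{theorem}

In \cite[Theorem 2]{FL_Robin} this is shown for $p>2(d-1)$ and bounded $\sigma_-$. We prove it in Section~\ref{sec:diff}, which is not needed for Theorem~\ref{main}.

\section{Two-term asymptotics}

This section contains the complete proof of Theorem~\ref{main}. Functions on $\Omega$ are real-valued, $\|\cdot\|$ is the $L^2$ norm, and $d_\Omega(x)=\dist(x,\partial\Omega)$. Constants implicit in $\lesssim$ may depend on $\Omega,\sigma,p,\gamma$. Any further dependence is shown by a subscript.

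\subsection{Standard facts about Lipschitz sets}

We cover $\partial\Omega$ by finitely many open balls $B$ centered on $\partial\Omega$, called \emph{charts}, such that in the doubled ball and in suitable orthogonal coordinates $\Omega$ is given by $x_d>\phi(x')$, with $\phi$ Lipschitz on $\R^{d-1}$. Then, for some $c>0$,
\begin{equation}\label{eq:dist}
c\,(x_d-\phi(x'))\leq d_\Omega(x)\leq x_d-\phi(x')\qquad\text{for } x\in\Omega\cap B\,.
\end{equation}
By Rademacher's theorem $\phi$ is differentiable almost everywhere, and surface measure on its graph is $J\,dx'$ with $J=(1+|\nabla\phi|^2)^{1/2}$.

We use two classical results. There is a linear extension operator $E$ that is bounded both from $L^2(\Omega)$ to $L^2(\R^d)$ and from $H^1(\Omega)$ to $H^1(\R^d)$ \cite[Chapter VI, Theorem 5]{Stein}. Moreover, for $p$ as in \eqref{eq:ass} and $p'=p/(p-1)$, the Sobolev trace inequality
\begin{equation}\label{eq:trace}
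\|w\|_{L^{2p'}(\Sigma)}\leq C\|w\|_{H^1(\R^d)}
\end{equation}
holds on any Lipschitz graph $\Sigma$, with $C$ depending only on $d$, $p$ and the Lipschitz constant.

Apply the one-dimensional inequality $\sup w^2\leq\|w\|\|w'\|$ to $Ev$ on the vertical lines of each chart and integrate in $x'$. By \eqref{eq:dist} this gives, for $v\in H^1(\Omega)$ and small $r>0$,
\begin{equation}\label{eq:strip}
\int_{\partial\Omega}v^2\,d\Haus^{d-1}+\frac1r\int_{\Omega\cap\{d_\Omega<r\}}v^2\,dx\lesssim\|v\|\,\|v\|_{H^1(\Omega)}\,.
\end{equation}
The bound extends trivially to all $r>0$. In particular, $|\Omega\cap\{d_\Omega<r\}|\lesssim r$.

Finally, split $|\sigma|$ into a bounded function and a function of small $L^p$ norm. Using \eqref{eq:strip} for the first, and H\"older's inequality and \eqref{eq:trace} for the second, we get
\begin{equation}\label{eq:form}
\int_{\partial\Omega}|\sigma|v^2\,d\Haus^{d-1}\leq\eta\|\nabla v\|^2+C_\eta\|v\|^2\qquad\text{for every }\eta>0\,.
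\end{equation}
This is the only property of $\sigma$ used in the proof of Theorem~\ref{main}.

\subsection{The density of the Riesz mean}

Let $(u_n)$ be an orthonormal basis of eigenfunctions of $-\Delta_\Omega^{(\sigma)}$, with eigenvalues $\lambda_1\leq\lambda_2\leq\dots$. Fix $\gamma>0$, abbreviate $L=L_{\gamma,d}^{\rm sc}$, and for $0<h\leq1$ set
$$
e_h(x)=h^d\sum_n(1-h^2\lambda_n)_+^\gamma\,u_n(x)^2\,,\qquad
b(t)=\int_{\R^d}(1-|\xi|^2)_+^\gamma\cos(2t\xi_d)\,\frac{d\xi}{(2\pi)^d}\,.
$$
The following propositions describe $e_h$ where $d_\Omega/h$ is large, small and of order one.

\begin{proposition}\label{bulk}
Let $\alpha=\min\{\gamma,\frac12\}$ and $\epsilon>0$. If $x\in\Omega$ and $d_\Omega(x)\geq\epsilon h$, then
$$
|e_h(x)-L|\lesssim_\epsilon(d_\Omega(x)/h)^{-1-\alpha}\,.
$$
\end{proposition}

\begin{proposition}\label{layer}
If $0<\epsilon\leq1$, then $\int_{\Omega\cap\{d_\Omega<\epsilon h\}}e_h\,dx\lesssim\epsilon h$.
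\end{proposition}

\begin{proposition}\label{blowup}
Let $y=(y',\phi(y'))$ be a boundary point in a chart, with $\phi$ differentiable at $y'$, and let $\nu$ be the inner unit normal at $y$. If $z\cdot\nu>0$, then
$$
\lim_{h\to0}e_h(y+hz)=L+b(z\cdot\nu)\,.
$$
\end{proposition}

We first deduce the theorem and then prove the propositions in turn.

\begin{proof}[Proof of Theorem \ref{main}]
With $h=\lambda^{-1/2}$ the trace equals $\lambda^{\gamma+d/2}\int_\Omega e_h\,dx$, so we have to show that
\begin{equation}\label{eq:goal}
\lim_{h\to0}\frac1h\int_\Omega\theta\,(e_h-L)\,dx=\frac14L_{\gamma,d-1}^{\rm sc}\int_{\partial\Omega}\theta\,d\Haus^{d-1}
\end{equation}
for $\theta=1$. By a partition of unity it suffices to treat continuous $\theta$ with compact support either in $\Omega$ or in a chart. In the first case both sides vanish, by Proposition~\ref{bulk}. In the second case,
$$
\frac1h\int_\Omega\theta\,(e_h-L)\,dx=\int_{\R^{d-1}}\int_0^\infty\bigl[\theta\,(e_h-L)\bigr](x',\phi(x')+ht)\,dt\,dx'\,,
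$$
where only a fixed bounded set of $x'$ contributes. By \eqref{eq:dist} and Proposition~\ref{layer}, the part $t<\epsilon$ is $O(\epsilon)$ uniformly in $h$. For $t\geq\epsilon$ the integrand is bounded in absolute value by $C_\epsilon t^{-1-\alpha}$, by Proposition~\ref{bulk}. It converges almost everywhere to $\theta(x',\phi(x'))\,b(t/J(x'))$, by Proposition~\ref{blowup} with $z=(0,t)$. We let $h\to0$, using dominated convergence, and then $\epsilon\to0$, using that $b$ is bounded. The limit in \eqref{eq:goal} therefore exists and equals
$$
\int_{\R^{d-1}}\theta(x',\phi(x'))\int_0^\infty b\bigl(t/J(x')\bigr)\,dt\,dx'=\int_{\partial\Omega}\theta\,d\Haus^{d-1}\int_0^\infty b(t)\,dt\,.
$$
Integrating out $\xi'$ gives $b(t)=(2\pi)^{-1}L_{\gamma,d-1}^{\rm sc}\,\widehat\beta(2t)$, where $\beta(s)=(1-s^2)_+^{\gamma+(d-1)/2}$ and $\widehat\beta(t)=\int e^{-its}\beta(s)\,ds$. Since $\beta\in H^1(\R)$, its Fourier transform is integrable, and Fourier inversion at $s=0$ yields $\int_0^\infty b\,dt=\frac14L_{\gamma,d-1}^{\rm sc}$.
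\end{proof}

\subsection{The bulk}

Put $k_n=h\sqrt{\lambda_n}$. This number is imaginary for the finitely many negative eigenvalues. Let $B_T$ be the open ball of radius $T$ about the origin.

\begin{lemma}\label{mean}
Let $x\in\Omega$, $0<T\leq d_\Omega(x)/h$, and let $g\in C_c^\infty(B_T)$ be real and radial. Define the entire function $G(k)=\int g(z)\cos(kz_1)\,dz$, so that $\widehat g(\xi)=G(|\xi|)$. Then
\begin{equation}\label{eq:mean}
\int g(z)\,u_n(x+hz)\,dz=G(k_n)\,u_n(x)
\end{equation}
and, with absolute convergence,
\begin{equation}\label{eq:exact}
h^d\sum_nG(k_n)\,u_n(x)^2=\int_{\R^d}G(|\xi|)\,\frac{d\xi}{(2\pi)^d}\,.
\end{equation}
\end{lemma}

\begin{proof}
The spherical averages of $z\mapsto u_n(x+hz)$ and of $z\mapsto u_n(x)\cos(k_nz_1)$ are smooth radial solutions of $-\Delta w=k_n^2w$ in $B_T$ with the same value at the origin. Hence they coincide, which gives \eqref{eq:mean}.

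The function $g((\cdot-x)/h)\in C_c^\infty(\Omega)$ is in the domain of every power of $-\Delta_\Omega^{(\sigma)}$. Its eigenfunction expansion thus converges in $L^2(\Omega)$ after applying any power of $\Delta$, and so locally uniformly by interior elliptic regularity. This holds for any order of summation. Evaluating at $x$ and using \eqref{eq:mean}, we see that the left side of \eqref{eq:exact} converges absolutely to $g(0)$, which equals the right side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bulk}]
Let $T=d_\Omega(x)/h\geq\epsilon$ and $F(k)=(1-k^2)_+^\gamma$. On $[0,\infty)$ consider the measures
$$
\mu=h^d\sum_{\lambda_n\geq0}u_n(x)^2\,\delta_{k_n}\,,\qquad d\mu_0=(2\pi)^{-d}\,|\mathbb S^{d-1}|\,k^{d-1}\,dk\,.
$$
If $\lambda_n<0$, then $u_n^2$ is subharmonic, so $h^du_n(x)^2\lesssim T^{-d}$. Thus
\begin{equation}\label{eq:start}
e_h(x)-L=\int F\,d(\mu-\mu_0)+O(T^{-d})\,.
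\end{equation}

\emph{Step 1.} Let $G$ be a real, even function on $\R$ with $\widehat G\in C_c^\infty(-T,T)$, so that $G(k)=\frac1{2\pi}\int\widehat G(t)\cos(tk)\,dt$. The inverse Fourier transform of $\cos(t|\xi|)$ is supported in $\{|z|\leq|t|\}$, by finite propagation speed for the wave equation in $\R^d$. Hence $G(|\xi|)=\widehat g(\xi)$ for a radial $g\in C_c^\infty(B_T)$, and \eqref{eq:exact} applies. If $\lambda_n<0$, then $T|k_n|\leq d_\Omega(x)|\lambda_1|^{1/2}\lesssim1$, and so $|G(k_n)|\lesssim\|\widehat G\|_{L^1}\lesssim T^{1/2}\|G\|$. Therefore
\begin{equation}\label{eq:band}
\Bigl|\int G\,d(\mu-\mu_0)\Bigr|\lesssim T^{\frac12-d}\,\|G\|\,.
\end{equation}

Fix an even $\psi\geq0$ with $\psi\geq1$ on $[-1,1]$ and $\widehat\psi\in C_c^\infty(-1,1)$, for instance a multiple of the squared Fourier transform of a narrow even bump. Taking $G(k)=\psi(T(k-a))+\psi(T(k+a))$ in \eqref{eq:band}, we find
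\begin{equation}\label{eq:shell}
(\mu+\mu_0)\bigl([a-\tfrac1T,a+\tfrac1T]\bigr)\lesssim_\epsilon T^{-1}(1+|a|)^{d-1}\qquad\text{for all }a\in\R\,.
\end{equation}

\emph{Step 2.} Fix a real, even $\zeta$ with $\widehat\zeta\in C_c^\infty(-1,1)$ and $\widehat\zeta=1$ near $0$. Then $\int\zeta=1$, and all higher moments of $\zeta$ vanish. We claim that $F_T(k)=\int F(k+s/T)\,\zeta(s)\,ds$ satisfies
\begin{equation}\label{eq:smooth}
|F_T(k)-F(k)|\lesssim T^{-\gamma}(1+T|k-1|)^{-d-1}\qquad\text{for }k\geq0\,.
\end{equation}
Put $r=|k-1|$ and note that $|F^{(j)}|\lesssim_j\dist(\cdot,\{\pm1\})^{\gamma-j}$. If $Tr\leq1$, the claim follows from $|F(k+s/T)|\lesssim T^{-\gamma}(1+|s|)^\gamma$. If $Tr>1$, fix an integer $m\geq\gamma+d+1$. Then
$$
\Bigl|F(k+s)-\sum_{j<m}F^{(j)}(k)\frac{s^j}{j!}\Bigr|\lesssim r^{\gamma-m}|s|^m\qquad\text{for all }s\in\R\,.
$$
For $|s|\leq r/2$ this is Taylor's theorem, and for $|s|>r/2$ each term obeys the bound separately. Since the higher moments vanish, $|F_T(k)-F(k)|\lesssim T^{-\gamma}(Tr)^{\gamma-m}$, which proves \eqref{eq:smooth}.

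Now use \eqref{eq:band} for $G=F_T$. For $F-F_T$ use \eqref{eq:smooth} together with \eqref{eq:shell} at the points $a=1+j/T$, $j\in\mathbb Z$. By \eqref{eq:start},
$$
|e_h(x)-L|\lesssim_\epsilon T^{\frac12-d}+T^{-1-\gamma}\sum_{j\in\mathbb Z}(1+|j|)^{-2}\lesssim_\epsilon T^{-1-\alpha}\,,
$$
as claimed.
\end{proof}

\subsection{The thin boundary layer}

\begin{proof}[Proof of Proposition \ref{layer}]
Let $\chi>0$ be a Lipschitz function with $|\nabla\chi|\leq\chi/h$, and let $\lambda_n\leq h^{-2}$. Testing the eigenvalue equation with $\chi^2u_n$ gives
$$
q[\chi u_n]=\lambda_n\|\chi u_n\|^2+\|u_n\nabla\chi\|^2\leq2h^{-2}\|\chi u_n\|^2\,.
$$
By \eqref{eq:form} with $\eta=\frac12$, it follows that
\begin{equation}\label{eq:agmon}
\|\chi u_n\|_{H^1(\Omega)}\lesssim h^{-1}\|\chi u_n\|\,.
\end{equation}
We insert $v=\chi u_n$ and $r=\epsilon h$ into \eqref{eq:strip} and sum over $n$ with the weights in the definition of $e_h$. This gives, with $C$ independent of $\epsilon$, $h$ and $\chi$,
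\begin{equation}\label{eq:absorb}
\int_{\Omega\cap\{d_\Omega<\epsilon h\}}\chi^2e_h\,dx\leq C\epsilon\int_\Omega\chi^2e_h\,dx\qquad\text{for all }\epsilon>0\,.
\end{equation}
For $\epsilon_0=1/(2C)$ the layer carries at most half of the integral on the right. Outside this layer $e_h\lesssim1$ by Proposition~\ref{bulk}. Hence
\begin{equation}\label{eq:weighted}
\int_\Omega\chi^2e_h\,dx\leq2\int_{\Omega\cap\{d_\Omega\geq\epsilon_0h\}}\chi^2e_h\,dx\lesssim\int_\Omega\chi^2\,dx\,.
\end{equation}
Now take $\chi=e^{-d_\Omega/h}$. Then $\chi\geq e^{-1}$ where $d_\Omega<h$, and $\int_\Omega\chi^2\,dx\lesssim h$ because $|\Omega\cap\{d_\Omega<r\}|\lesssim r$. The proposition follows from \eqref{eq:absorb} and \eqref{eq:weighted}.
\end{proof}

\subsection{The half-space limit}

\begin{proof}[Proof of Proposition \ref{blowup}]
After a rigid motion, $y=0$ and $\nu=(0,\dots,0,1)$. Put $\Omega_h=h^{-1}\Omega$ and $\R^d_\pm=\{\pm x_d>0\}$. By differentiability, any compact subset of $\R^d_+$ lies in $\Omega_h$ for small $h$, and any compact subset of $\R^d_-$ is disjoint from $\Omega_h$ for small $h$. Since $E$ is bounded on both $L^2$ and $H^1$, the rescaled extension operators $E_h\colon H^1(\Omega_h)\to H^1(\R^d)$ are bounded uniformly in $h\leq1$.

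Let $A_h$ be the operator in $L^2(\Omega_h)$ obtained from $-h^2\Delta_\Omega^{(\sigma)}$ by dilation. It has eigenvalues $k_n^2$ and normalized eigenfunctions $h^{d/2}u_n(h\,\cdot)$. Under this scaling the constant $C_\eta$ in \eqref{eq:form} becomes $h^2C_\eta$. As $\eta$ is arbitrary, the form $a_h$ of $1+A_h$ satisfies
\begin{equation}\label{eq:scaled}
\bigl|a_h[w,v]-(w,v)_{H^1(\Omega_h)}\bigr|\leq o(1)\,\|w\|_{H^1(\Omega_h)}\|v\|_{H^1(\Omega_h)}
\end{equation}
as $h\to0$, uniformly in $v$ and $w$. In particular, $A_h\geq-\frac12$ for small $h$.

\emph{Step 1.} Let $f$ be a real Schwartz function on $\R^d$ that is even in $x_d$. Let $\Phi$ be continuous on $[-\frac12,\infty)$ and vanish at infinity. We claim that
\begin{equation}\label{eq:conv}
\bigl\|\Phi(A_h)(f|_{\Omega_h})-\Phi(-\Delta)f\bigr\|_{L^2(\Omega_h)}\to0\,,
\end{equation}
where $\Delta$ is the Laplacian on $\R^d$.

First let $\Phi(s)=(1+s)^{-1}$. Then $w=(1-\Delta)^{-1}f$ is again a Schwartz function that is even in $x_d$. Put $v=(1+A_h)^{-1}(f|_{\Omega_h})-w|_{\Omega_h}$. By \eqref{eq:scaled}, for small $h$,
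\begin{align*}
\tfrac12\|v\|_{H^1(\Omega_h)}^2\leq a_h[v,v]&=\int_{\Omega_h}fv\,dx-a_h[w,v]\\
&=-\int_{\Omega_h}(v\,\Delta w+\nabla v\cdot\nabla w)\,dx+o(1)\|v\|_{H^1(\Omega_h)}\,.
\end{align*}
Extend $v$ by $E_h$. If the last integral is taken over $\R^d_+$ instead of $\Omega_h$, it vanishes, because $\partial_dw=0$ on $\{x_d=0\}$. The two integrals differ by at most $\|E_hv\|_{H^1(\R^d)}$ times the $L^2$ norm of $|\Delta w|+|\nabla w|$ on the symmetric difference of $\Omega_h$ and $\R^d_+$. That norm tends to zero by dominated convergence. Thus $\|v\|_{H^1(\Omega_h)}\to0$, which proves \eqref{eq:conv} for this $\Phi$.

Since $w$ satisfies the same assumptions as $f$, and $\|(1+A_h)^{-1}\|\leq2$, induction gives \eqref{eq:conv} for $\Phi(s)=(1+s)^{-j}$, $j\geq1$. By the Weierstrass theorem, linear combinations of these functions approximate any admissible $\Phi$ uniformly. This proves the claim.

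\emph{Step 2.} Fix $0<T<\min\{1,z_d\}$ and a radial $g\in C_c^\infty(B_T)$ with $g\geq0$, $g\not\equiv0$. The function $G$ of Lemma~\ref{mean} is then positive on $[0,1]$ and on the imaginary axis. So we may take
$$
\Phi(s)=\frac{(1-s)^\gamma}{G(\sqrt s)^2}\quad\text{for }-\tfrac12\leq s\leq1\,,\qquad\Phi(s)=0\quad\text{for }s>1\,,
$$
and $f=g(\cdot-z)+g(\cdot-z^*)$ with $z^*=(z',-z_d)$. For small $h$ we have $z+B_T\subset\Omega_h$, while $z^*+B_T$ is disjoint from $\Omega_h$. Hence $f|_{\Omega_h}=g(\cdot-z)$. By \eqref{eq:mean}, the coefficients of this function in the eigenbasis of $A_h$ are $h^{d/2}G(k_n)u_n(hz)$. Consequently,
$$
e_h(hz)=\bigl(g(\cdot-z),\Phi(A_h)(f|_{\Omega_h})\bigr)_{L^2(\Omega_h)}\,.
$$
By \eqref{eq:conv} and Plancherel's theorem, the right side converges to
$$
\bigl(g(\cdot-z),\Phi(-\Delta)f\bigr)_{L^2(\R^d)}=\int_{\R^d}\Phi(|\xi|^2)\,G(|\xi|)^2\,\bigl(1+\cos(2z_d\xi_d)\bigr)\,\frac{d\xi}{(2\pi)^d}\,,
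$$
which equals $L+b(z_d)$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{The difference of Neumann and Robin traces}\label{sec:diff}

We derive Theorem~\ref{diff} from a Weyl law on the boundary, as Rudnick, Wigman and Yesha \cite{RWY} did for mean eigenvalue gaps on piecewise smooth domains.

\subsection{The density on the boundary}

Using traces of the eigenfunctions, we regard $e_h$ and
$$
\rho_h^{(\sigma)}=h^d\sum_{\lambda_n<h^{-2}}u_n^2
$$
as functions on $\partial\Omega$. A pointwise counterpart of the next result, under stronger assumptions, appears in \cite[Section 4.2]{FL_Robin}.

\begin{proposition}\label{density}
Assume \eqref{eq:ass}. Then $\rho_h^{(\sigma)}\to2L_{0,d}^{\rm sc}$ weakly in $L^{p'}(\partial\Omega)$ as $h\to0$.
\end{proposition}

\begin{proof}
Fix $\gamma>0$ and write $e_h=|U|^2$, where the vector $U$ has the components $h^{d/2}(1-h^2\lambda_n)^{\gamma/2}u_n$, $\lambda_n<h^{-2}$. For $\chi$ as in the proof of Proposition~\ref{layer}, the bounds \eqref{eq:agmon} and \eqref{eq:weighted} give
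\begin{equation}\label{eq:vector}
\|\chi U\|^2+h^2\|\nabla(\chi U)\|^2\lesssim\int_\Omega\chi^2\,dx\,.
\end{equation}

\emph{Step 1: $e_h$ is bounded in $L^{p'}(\partial\Omega)$.} By \eqref{eq:trace} and the uniform boundedness of $E_h$, the trace inequality holds on $h^{-1}\Omega$ with a constant independent of $h\leq1$. Scaled back, it reads
$$
\|v^2\|_{L^{p'}(\partial\Omega)}\lesssim h^{\frac{d-1}{p'}-d}\bigl(\|v\|^2+h^2\|\nabla v\|^2\bigr)\,.
$$
Take $v=\chi|U|$ with $\chi(x)=e^{-|x-y|/h}$ and $y\in\partial\Omega$. By \eqref{eq:vector}, the integral of $e_h^{p'}$ over $\partial\Omega\cap(y+B_h)$ is $\lesssim h^{d-1}$. Since $O(h^{1-d})$ such balls cover $\partial\Omega$, the bound follows.

\emph{Step 2: $e_h\to2L$ in $L^1(\partial\Omega)$.} With $\chi=e^{-d_\Omega/h}$, inequality \eqref{eq:vector} gives $\int_{\Omega\cap\{d_\Omega<h\}}|\nabla U|^2\,dx\lesssim h^{-1}$. As $|\nabla e_h|\leq2|U||\nabla U|$, Proposition~\ref{layer} and the Cauchy--Schwarz inequality yield $\int_{\Omega\cap\{d_\Omega<\epsilon h\}}|\nabla e_h|\,dx\lesssim\sqrt\epsilon$ for $\epsilon\leq1$. Let $D\subset\R^{d-1}$ be a compact set over which the graph of $\phi$ lies in its chart. Integration along vertical segments gives, for small $h$,
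$$
\int_D\bigl|e_h(x',\phi(x'))-e_h(x',\phi(x')+\epsilon h)\bigr|\,dx'\lesssim\sqrt\epsilon\,.
$$
By Propositions~\ref{bulk} and~\ref{blowup}, $e_h(x',\phi(x')+\epsilon h)$ converges boundedly and almost everywhere to $L+b(\epsilon/J(x'))$. Since $b$ is continuous and $b(0)=L$, the assertion follows on letting $h\to0$ and then $\epsilon\to0$.

\emph{Step 3.} By Steps 1 and 2, $e_h\to2L_{\gamma,d}^{\rm sc}$ weakly in $L^{p'}(\partial\Omega)$ for every $\gamma>0$. For $\kappa>1$ we have
$$
(1+h^2|\lambda_1|)^{-\gamma}\,e_h\leq\rho_h^{(\sigma)}\leq\kappa^d(1-\kappa^{-2})^{-\gamma}\,e_{h/\kappa}\,.
$$
To conclude, integrate against a nonnegative function in $L^p(\partial\Omega)$ and let $h\to0$, $\gamma\to0$ and $\kappa\to1$, in this order.
\end{proof}

\subsection{Differences of Riesz means}

\begin{proof}[Proof of Theorem \ref{diff}]
Denote the difference of traces by $D_\gamma(\lambda)$, and let $h=\lambda^{-1/2}$. By the variational principle, $\Tr(-\Delta_\Omega^{(\sigma)}-\lambda)_-$ is the maximum of $\sum_j(\lambda-q[v_j])$ over finite $L^2$-orthonormal families in $H^1(\Omega)$, and likewise for $\sigma=0$. We use the eigenfunctions of each operator with eigenvalue below $\lambda$ as a trial family for the other. This gives
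$$
\int_{\partial\Omega}\sigma\rho_h^{(\sigma)}\,d\Haus^{d-1}\leq\lambda^{-\frac d2}D_1(\lambda)\leq\int_{\partial\Omega}\sigma\rho_h^{(0)}\,d\Haus^{d-1}\,.
$$
By Proposition~\ref{density}, both bounds tend to $2L_{0,d}^{\rm sc}\int_{\partial\Omega}\sigma\,d\Haus^{d-1}$. Since $2L_{0,d}^{\rm sc}=L_{1,d-2}^{\rm sc}/(2\pi)$, this is the assertion for $\gamma=1$. For $\gamma>1$ we have
$$
D_\gamma(\lambda)=\gamma(\gamma-1)\int_{-\infty}^\lambda(\lambda-s)^{\gamma-2}D_1(s)\,ds\,,
$$
where $D_1$ is continuous and vanishes near $-\infty$. It remains to insert the asymptotics of $D_1$ and to use $\gamma(\gamma-1)L_{1,d-2}^{\rm sc}\int_0^1(1-s)^{\gamma-2}s^{d/2}\,ds=L_{\gamma,d-2}^{\rm sc}$.
\end{proof}

\end{document}
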